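\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1:}}
\newcommand{\claimproof}[1]{\smallskip\noindent\textit{Proof of Claim #1:}}
\newcommand{\tinyqed}{\hfill$\scriptstyle\blacksquare$\medskip}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}

\title{Finite Coloured Graphs with Few Kinds of Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two isomorphic ordered subgraphs of a finite coloured graph are of the same kind if they have the same multiset of one-vertex extensions. A graph is $k$-tuple regular if each isomorphism type of order at most $k$ has a single kind.

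We show that an undirected graph with boundedly many vertex and edge colours and boundedly many kinds per type becomes ultrahomogeneous when a bounded number of vertices is individualised. For ordered subgraphs, this answers a question of Heinrich, Schneider, and Schweitzer. We also prove two quantitative results. With $r$ edge colours and arbitrarily many vertex colours, $O(r^4\log r)$-tuple regularity implies ultrahomogeneity. In a large primitive edge colouring of $K_n$ with any number of dense colours, the extension counts of some two isomorphic subgraphs of order at most five differ by $\Omega(\sqrt n)$, and this order is optimal.
\end{abstract}

\section{Introduction}

A finite graph is \emph{ultrahomogeneous} (UH) if all its partial isomorphisms are restrictions of automorphisms. This global property has a local counterpart. The \emph{type} of a tuple of vertices is its ordered isomorphism type. Its \emph{kind} records in addition how many vertices are attached to the tuple in each possible way. A graph is \emph{$k$-tuple regular} ($k$-TR) if the type of a tuple of length at most $k$ determines its kind.

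Cameron~\cite{Cam80} and Gol'fand proved that 5-TR graphs are UH. Heinrich, Schneider, and Schweitzer~\cite{HSS} extended this to vertex-coloured graphs and listed all examples. They remark that the known proofs go through a classification and that no direct argument is available. Their paper closes with the question whether one can classify, or even quantify, what happens when a type may split into a bounded number of kinds.

In this paper we take up that question, allowing colours on edges as well as on vertices.

\textbf{Motivation.}
Kinds are what one round of the Weisfeiler-Leman algorithm computes, whereas an isomorphism test needs orbits. Theorems that turn information about kinds into automorphisms are therefore local-to-global principles. The classical theorem has rigid hypotheses: there is one kind per type, there are two edge colours, and the counts agree exactly. We relax each of the three.

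\textbf{Our results.}
First, suppose that an undirected graph has at most $r$ colours and at most $c$ kinds for each type of length at most $k$, where $k$ depends only on $r$ and $c$. We prove that it becomes UH when at most $k$ vertices are individualised (Theorem~\ref{thm:kinds}). A simple graph with this property thus arises from a graph in the list of~\cite{HSS} by merging boundedly many vertex colours. No symmetry is assumed, and the kinds need not be stable under further refinement.

Second, we bound the amount of regularity that forces ultrahomogeneity in an arbitrary binary structure. If at most $r$ colours occur between any two vertex classes, then $k=12r^4\lceil\log_2r\rceil$ suffices (Theorem~\ref{thm:poly}). In terms of the largest class size $q$, the exact threshold is $\lfloor\log_2q\rfloor+1$ (Theorem~\ref{thm:log}).

Third, we prove a robust form of Cameron's theorem in which the number five is retained for any number of edge colours. Colour the edges of a large complete graph $K_n$ with at least two colours, each forming a dense connected spanning subgraph. Then the counts of some two tuples of the same type and of length at most five differ by $\Omega(\sqrt n)$ (Theorem~\ref{thm:spread}). This is an analogue for graphs of the Erd\H{o}s--Fuchs theorem~\cite{EF}: square-root fluctuations cannot be avoided.

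Table~\ref{tab} summarises the results. The proofs use neither a classification of highly regular graphs nor that of finite simple groups.

\begin{table}[h]
\centering\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
hypothesis & conclusion & limitation\\\hline
at most $c$ kinds per type & UH after bounded individualisation & false for $2^j$ kinds in length $j$\\
$k$-TR, $k\ge12r^4\lceil\log_2r\rceil$ & UH & false for $k=\lfloor\log_2r\rfloor$\\
$k$-TR, $k>\log_2q$ & UH & false for $k=\lfloor\log_2q\rfloor$\\
dense connected colours & counts differ by $\Omega(\sqrt n)$ & $O(\sqrt n)$ is attained
\end{tabular}
\caption{The results and the extent to which they are sharp.}\label{tab}
\end{table}

\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:trades} analyses a shortest failure of regularity. Sections~\ref{sec:kinds}, \ref{sec:poly}, and~\ref{sec:spread} contain the three main results and can be read independently of each other. Open problems are collected in Section~\ref{sec:end}.

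\subsection{Related work}

The finite UH graphs were determined by Gardiner~\cite{Gar} and by Gol'fand and Klin. It is still unknown whether the list of 4-TR graphs is complete; see Cameron's survey~\cite{Cam26}.

\textbf{Symmetry hypotheses.}
Lachlan and Shelah~\cite{LS} developed a structure theory for finite UH binary structures, and the vertex-coloured oriented ones are listed in~\cite{HKS}. Cherlin and Hrushovski~\cite{CH} describe the finite structures with boundedly many orbits on 4-tuples, using the classification of finite simple groups. These works start from a large automorphism group, whereas our task is to produce one.

\textbf{Regularity hypotheses.}
Exact counting in classes of finite structures is studied by Anscombe, Macpherson, Steinhorn, and Wolf~\cite{AMSW}. Motivated by a conjecture of theirs, Ainslie~\cite{Ain} investigates highly regular graphs with three edge colours.

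\textbf{Methods.}
The counting in Section~\ref{sec:trades} is the standard lower bound for trades, or null designs~\cite{FP}; compare also~\cite{KLS}. We use the annihilator polynomials and the rank argument behind the absolute bound of Delsarte, Goethals, and Seidel~\cite{DGS}. The last step of Section~\ref{sec:kinds} is a counting version of Shelah's argument that the order property yields the independence property or the strict order property~\cite{She}. Section~\ref{sec:spread} uses quasirandomness~\cite{CGW} and the similarity distance of~\cite{LSz}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Coloured graphs.}
A \emph{coloured graph} $G$ is a finite set $V$ with a surjection $\chi\colon V\times V\to C$ such that $\chi(x,y)$ determines $\chi(x,x)$, $\chi(y,y)$, $\chi(y,x)$, and whether $x=y$. Any structure with unary and binary relations takes this form when each pair is coloured by its ordered isomorphism type. The \emph{classes} of $G$ are the fibres of $x\mapsto\chi(x,x)$. We call $G$ \emph{undirected} if $\chi(x,y)=\chi(y,x)$ whenever $x$ and $y$ lie in the same class. A vertex $v$ \emph{separates} $x$ and $y$ if $\chi(v,x)\ne\chi(v,y)$.

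\paragraph{Types and kinds.}
Tuples may have repeated entries. The \emph{type} of $\bar a=(a_i)_{i\in I}$ is the matrix $(\chi(a_i,a_j))_{i,j\in I}$. A vertex $y$ \emph{realises} a word $w\in C^I$ over $\bar a$ if $\chi(a_i,y)=w_i$ for all $i$. Let $N(\bar a,w)$ be the number of such vertices. The \emph{kind} of $\bar a$ consists of its type and the function $N(\bar a,\cdot)$. It determines the kinds of all subtuples. The graph is \emph{$k$-TR} if tuples of the same type and of length at most $k$ have the same kind. For simple graphs, inclusion-exclusion shows that this agrees with the usual definition by common neighbours. The graph is \emph{UH} if tuples of the same type always lie in the same orbit of its automorphism group.

\paragraph{Individualisation.}
For a tuple $\bar a$, let $G_{\bar a}$ be the graph in which $(x,y)$ is coloured by the type of $(\bar a,x,y)$. Thus each entry of $\bar a$ forms a class of its own, and the other classes are split according to their colours towards $\bar a$.

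\begin{lemma}\label{lem:ext}\leavevmode
\begin{enumerate}
\item[(i)] In a $k$-TR graph, two non-empty tuples of the same type have equally many extensions to any given type of length at most $k+1$.
\item[(ii)] Let $\bar a$ be a possibly empty tuple. If any two tuples $(\bar a,\bar b)$ and $(\bar a,\bar b')$ of the same type have the same kind, then $G_{\bar a}$ is UH.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), add one vertex at a time. In (ii), every non-empty partial isomorphism of $G_{\bar a}$ extends to any further vertex, and hence to all of $V$.
\end{proof}

\paragraph{Shattering.}
A tuple $(a_1,\dots,a_d)$ is \emph{shattered} if there are colours $\alpha_i\ne\beta_i$ such that all words in $\prod_i\{\alpha_i,\beta_i\}$ are realised over it. Natarajan's lemma~\cite{Nat} states that if $|C|\le r$ and no $d$-tuple is shattered, then
\begin{equation}\label{eq:nat}
\text{at most $(jr^2)^d$ words are realised over any $j$-tuple.}
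\end{equation}

\paragraph{Ramsey theory.}
Besides Ramsey's theorem we use its product version (see~\cite{GRS}). Fix $e_1,\dots,e_m$, $L$, and a number of colours. For sufficiently large sets $X_i$, every colouring of $\prod_i\binom{X_i}{e_i}$ is constant on $\prod_i\binom{X_i'}{e_i}$ for some $L$-subsets $X_i'\subseteq X_i$.

\section{Trades and the size of a class}\label{sec:trades}

A shortest pair of tuples that have the same type but different kinds forces many words to be realised.

\begin{lemma}\label{lem:trade}
Let $I=\{0,\dots,\ell\}$ with $\ell\ge1$. Suppose that $\bar a,\bar a'\in V^I$ have the same type and different kinds, while all corresponding proper subtuples have the same kind. Then there are a class $Y$ and a family of words on subsets of $I$, called \emph{live}, which contains the empty word and has the following properties for all $P\subsetneq I$.
\begin{enumerate}
\item[(i)] Each live word on $P$ has at least two live extensions to $P\cup\{i\}$, for every $i\in I\setminus P$.
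\item[(ii)] For each live word $\sigma$ on $P$, the set $Y_\sigma$ of vertices of $Y$ that realise $\sigma$ over $(a_i)_{i\in P}$ is non-empty.
\end{enumerate}
In particular, the vertices of $Y$ realise at least $2^\ell$ words over $(a_1,\dots,a_\ell)$.
\end{lemma}

\begin{proof}
Let $N_Y$ count realisations inside $Y$, and choose the class $Y$ so that $\delta=N_Y(\bar a,\cdot)-N_Y(\bar a',\cdot)$ is not identically zero. Call a word live if it extends to some $w\in C^I$ with $\delta(w)\ne0$.

Any one letter of a word determines the class of its realisations. The hypothesis on subtuples therefore shows that $\delta$ sums to zero when one letter varies and the others are fixed. If $\delta(w)\ne0$, then by varying the letter $w_i$ we find both a positive and a negative value of $\delta$. This gives (i). The word with the positive value is realised in $Y$ over $\bar a$, which gives (ii).
\end{proof}

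\begin{theorem}\label{thm:log}
Let $k\ge1$. A $k$-TR coloured graph whose classes have fewer than $2^k$ vertices is UH. For every $k\ge2$ there is a $k$-TR graph that is not UH, has classes of size at most $2^k$, and has at most $2^k$ colours on each product of two classes.
\end{theorem}

\begin{proof}
If $G$ is $k$-TR but not UH, then Lemma~\ref{lem:ext}(ii) provides two tuples of the same type and different kinds. For a shortest such pair, Lemma~\ref{lem:trade} applies with $\ell\ge k$ and gives $|Y|\ge2^k$.

The example is the gadget of Cai, F\"urer, and Immerman~\cite{CFI}. Let $Y\le\mathbb F_2^{\{0,\dots,k\}}$ be the group of vectors of even weight. It acts on itself by translation, and on $A_i=\{i\}\times\mathbb F_2$ through its $i$-th coordinate. Colour the pairs of $Y\cup A_0\cup\dots\cup A_k$ by their orbits.

Two tuples of the same type and of length at most $k$ lie in one orbit. If they meet $Y$, this holds because $Y$ acts regularly on itself. Otherwise it holds because $Y$ projects onto any $k$ coordinates. On the other hand, all tuples $((0,x_0),\dots,(k,x_k))$ have the same type, and their kind depends on the parity of $\sum x_i$.
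\end{proof}

\section{Boundedly many kinds}\label{sec:kinds}

Throughout this section, $G$ is undirected and has at most $r$ colours in total. We call $G$ \emph{$(k,c)$-regular} if each type of length at most $k$ splits into at most $c$ kinds. Our aim is the following theorem.

\begin{theorem}\label{thm:kinds}
For all $r$ and $c$ there is a $k$ with the following property. If $G$ is $(k,c)$-regular, then $G_{\bar a}$ is UH for some tuple $\bar a$ of length at most $k$.
\end{theorem}

We first exclude long shattered tuples. We then show that, in their absence, many failures of regularity can be combined within a single type.

\subsection{Shattered tuples}

\begin{lemma}\label{lem:shatter}
For all $r$ and $c$ there are $d$ and $k$ such that no $(k,c)$-regular graph $G$ contains a shattered $d$-tuple.
\end{lemma}

\begin{proof}
Fix $L$ with $2^{L-1}>c$. We choose integers $b''$, $b'$, $b$, $d$, $k$ in this order, each sufficiently large in terms of $r$, $c$, and its predecessors.

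Suppose that a $d$-tuple is shattered. By Ramsey's theorem it contains a set of $(r+1)b$ vertices that lie in one class, are pairwise joined in one colour $\pi$, and are shattered by the same two colours $\alpha$ and $\beta$. Split this set into blocks $B_1,\dots,B_{r+1}$ of size $b$, and put
\[
A_s=B_1\cup\dots\cup B_s,\qquad U_s=\{v\in V\mid\chi(a,v)=\pi\text{ for all }a\in A_s\}.
\]
The sets $U_s$ decrease, and $B_t\subseteq U_s$ for $t>s$. Write $y\sim_sy'$ if no vertex of $U_s$ separates $y$ and $y'$. For $a_1\in B_1,\dots,a_s\in B_s$, let $Y(a_1,\dots,a_s)$ be the set of vertices that receive the colour $\beta$ from $a_1,\dots,a_s$ and the colour $\alpha$ from the rest of $A_s$. All these sets are non-empty.

\claim{1} Fix $s$ and $a_1,\dots,a_{s-1}$, and put $Y_a=Y(a_1,\dots,a_{s-1},a)$ for $a\in B_s$. Let $p_a$ be the vector $(|K\cap Y_a|)_K$, where $K$ runs through the $\sim_s$-classes. These vectors span a space of dimension at most $R$, where $R$ depends only on $r$ and $c$.

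\claimproof{1}
For $y\in Y_a$ and $y'\in Y_{a'}$, let $g(y,y')$ be the number of vertices of $U_s$ that do not separate $y$ and $y'$. It is determined by the kind of $(A_s,y,y')$, for any ordering of $A_s$. If $B_s$ is listed beginning with $a$ and $a'$, then these tuples have at most $2r$ types, according to whether $a=a'$ and to $\chi(y,y')$. Hence $g$ takes at most $2rc$ values altogether. So there is a polynomial $h$ of degree at most $2rc$ such that $h(g(y,y'))$ is $1$ if $y\sim_sy'$ and $0$ otherwise. We obtain
\[
\langle p_a,p_{a'}\rangle=\sum_{y\in Y_a,\ y'\in Y_{a'}}h(g(y,y')).
\]
Let $n_a(\bar u,w)$ be the number of vertices of $Y_a$ that realise $w$ over $\bar u$. For $0\le j\le2rc$,
\[
\sum_{y\in Y_a,\ y'\in Y_{a'}}g(y,y')^j=\sum_{\bar u\in U_s^j}\ \sum_{w\in C^j}n_a(\bar u,w)\,n_{a'}(\bar u,w).
\]
Now fix one ordering of $A_s$. The vector $(n_a(\bar u,w))_{a\in B_s}$ is determined by $w$ and the kind of $(A_s,\bar u)$. There are thus at most $cr^{j^2+j}$ such vectors, and this number bounds the rank of the last display, regarded as a matrix in $a$ and $a'$. The Gram matrix of the $p_a$ therefore has rank at most $R=\sum_{j\le2rc}cr^{j^2+j}$.
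\tinyqed

By Ramsey's theorem there is a $b'$-subset $B_s'\subseteq B_s$ on which, for each $t\le R+1$, the rank of $t$ of the vectors $p_a$ does not depend on which are chosen. Take $t$ maximal such that any $t$ of them are independent. Then $1\le t\le R$, and any $t$ of them span all the others. A coordinate that vanishes on $t$ of them thus vanishes on all. In other words,
\begin{equation}\label{eq:twins}
\text{a $\sim_s$-class that meets one set $Y_a$ with $a\in B_s'$ misses fewer than $R$ of these sets.}
\end{equation}
We apply this for $s=1,\dots,r+1$ in turn. After obtaining $B_s'$ we fix some $a_s^*\in B_s'$, and we use $a_1^*,\dots,a_s^*$ as the fixed vertices at the next level.

\claim{2} There are $b''$-subsets $B_s''\subseteq B_s$ and vertices $y(\mathbf a)\in Y(\mathbf a)$ for $\mathbf a\in\prod_sB_s''$ such that $y(\mathbf a)\sim_sy(\mathbf a')$ if and only if $\mathbf a$ and $\mathbf a'$ agree in all coordinates beyond $s$.

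\claimproof{2}
Start with one vertex of $Y(a_1^*,\dots,a_{r+1}^*)$ and treat $s=r+1,\dots,1$ in turn. At level $s$ we have a vertex in $Y(a_1^*,\dots,a_s^*,a_{s+1},\dots,a_{r+1})$ for each choice of $a_t\in B_t''$ with $t>s$. There are at most $(b'')^r$ of these vertices. By~\eqref{eq:twins} we can choose $B_s''\subseteq B_s'$ so that the $\sim_s$-class of each of them meets $Y(a_1^*,\dots,a_{s-1}^*,a)$ for every $a\in B_s''$. Pick a vertex in each such intersection. It has the same colours towards the later blocks as the vertex it came from, because these blocks lie in $U_s$.

After the last level we have the vertices $y(\mathbf a)$. If $\mathbf a$ and $\mathbf a'$ agree beyond $s$, then $y(\mathbf a)$ and $y(\mathbf a')$ arise from one vertex by steps in $\sim_s,\dots,\sim_1$. All these relations are contained in $\sim_s$. Otherwise a vertex of a later block separates them.
\tinyqed

Order each $B_s''$. By the product Ramsey theorem, applied once for each $s$, we may shrink these sets to size $L$, identify them with $\{1,\dots,L\}$, and assume the following. For each $s$ there is a colour $\gamma_s$ such that $\chi(y(\mathbf a),y(\mathbf a'))=\gamma_s$ whenever $a_i<a_i'$ for $i\le s$ and $a_i=a_i'$ for $i>s$. As there are at most $r$ colours, $\gamma_s=\gamma_t$ for some $s<t$.

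For a non-decreasing map $\kappa$ from $\{1,\dots,L\}$ to itself, put
\[
y_m=y(\underbrace{m,\dots,m}_{s},\underbrace{\kappa(m),\dots,\kappa(m)}_{t-s},1,\dots,1).
\]
Then $\chi(y_m,y_{m'})=\gamma_s$ for all $m<m'$, so the type of $(A_s,y_1,\dots,y_L)$ is independent of $\kappa$. Its kind determines whether $y_m\sim_sy_{m+1}$, that is, whether $\kappa(m)=\kappa(m+1)$. This type therefore has at least $2^{L-1}>c$ kinds, a contradiction.
\end{proof}

\subsection{Combining failures of regularity}

\begin{proof}[Proof of Theorem~\ref{thm:kinds}]
By Lemma~\ref{lem:shatter} we may assume that~\eqref{eq:nat} holds with $d=d(r,c)$. Together with Lemma~\ref{lem:trade} this gives a bound $\ell_0=\ell_0(r,c)$ with the following property: two tuples of the same type and different kinds have corresponding subtuples of length at most $\ell_0$ and of different kinds.

Suppose that $G_{\bar a}$ is not UH. By Lemma~\ref{lem:ext}(ii) there are then tuples $\bar x,\bar x'$ of length at most $\ell_0$ and of different kinds such that $(\bar a,\bar x)$ and $(\bar a,\bar x')$ have the same type. We call $(\bar x,\bar x')$ a \emph{split} over $\bar a$.

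Assume that the conclusion of the theorem fails. Then we can choose splits $(\bar x_i,\bar x_i')$ for $i=1,\dots,M$, each over the concatenation of all earlier tuples $\bar x_h$ and $\bar x_h'$. Here $M$ is as large as we like in terms of $r$ and $c$, provided that $k$ is large enough. By construction,
\begin{equation}\label{eq:past}
\text{no entry of an earlier split separates corresponding entries of a later split.}
\end{equation}
For $i<l$, label $\{i,l\}$ by a pair of positions $(p,q)$ such that $x_{l,q}$ separates $x_{i,p}$ and $x_{i,p}'$. If there is no such pair, use the label ``none''. By Ramsey's theorem we may assume that all labels agree and that $M$ is still large.

Suppose first that the label is ``none''. Take the first $c$ splits, choose one of the two tuples from each, and concatenate. By~\eqref{eq:past} and the label, all $2^c$ choices have the same type. Their kinds are pairwise different, which contradicts $(k,c)$-regularity.

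Now suppose that the label is $(p,q)$. Write $u_i=x_{i,p}$, $u_i'=x_{i,p}'$, and $v_l=x_{l,q}$. The vertex $v_l$ separates $u_i$ and $u_i'$ if $i<l$, and by~\eqref{eq:past} it does not if $i>l$. Choose $j$ with $2^j>(2jr^2)^d$. There are boundedly many kinds of length at most $2j$. By Ramsey's theorem we may therefore pass to $j+1$ indices on which, for each $m\le j$, the kind of $(u_{i_1},u_{i_1}',\dots,u_{i_m},u_{i_m}')$ is the same for all $i_1<\dots<i_m$.

For $w\in\{0,1\}^m$, let $n(w)$ be the number of vertices that separate exactly those of the $m$ pairs that are marked by $w$. For all binary words $x$ and $y$ of total length $j-2$,
\[
n(x10y)+n(x11y)=n(x1y)=n(x01y)+n(x11y).
\]
So for $w$ of length $j$, the number $n(w)$ depends only on how many ones $w$ has. The vertices $v_l$ show that $n(1^s0^{j-s})>0$ for $0\le s\le j$. Hence at least $2^j$ words are realised over a $2j$-tuple, contrary to~\eqref{eq:nat}.
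\end{proof}

\begin{corollary}
Under the hypothesis of Theorem~\ref{thm:kinds}, the automorphism group of $G$ has at most $r^{(k+j)^2}$ orbits on $j$-tuples, for every $j$. If $G$ is a vertex-coloured simple graph, then it arises by merging vertex colours in one of the UH graphs listed in~\cite{HSS} that has at most $r2^k+k$ vertex colours.
\end{corollary}

Tuples in one orbit have the same kind, so the theorem also applies when every type splits into at most $c$ orbits. The constant $c$ cannot be replaced by exponential growth. In the $m\times m$ rook's graph a type of length $j$ has at most $2^j$ orbits, since one only has to tell rows from columns in each connected component. Yet after individualising at most $m-4$ vertices, one class still induces a grid with both sides at least $4$. Such a grid is not UH~\cite{Gar}.

\section{One kind and many colours}\label{sec:poly}

In this section $G$ may be directed, and the number of its classes is unrestricted.

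\begin{theorem}\label{thm:poly}
Let $r\ge2$, and let $G$ be a coloured graph with at most $r$ colours on $X\times X'$ for all classes $X,X'$. If $G$ is $k$-TR with $k\ge12r^4\lceil\log_2r\rceil$, then $G$ is UH.
\end{theorem}

The proof compares the sets $Y_\tau$ of Lemma~\ref{lem:trade}. We arrange that each of them carries all relevant colours, while the diagonal colour cannot occur between two of them. This makes their associated modules pairwise non-isomorphic. But all these modules are built from a small stock of simple modules.

\begin{proof}
Suppose that $G$ is not UH. As in Theorem~\ref{thm:log}, we may apply Lemma~\ref{lem:trade} with $\ell\ge k$, and we keep its notation. Put $h=12r^3\lceil\log_2r\rceil$ and choose disjoint $h$-subsets $B_1,\dots,B_r$ of $I$. Their union $B$ is a proper subset of $I$. Put $P_t=B_1\cup\dots\cup B_t$ and $\bar a_t=(a_i)_{i\in P_t}$. All tuples below have length at most $(r-1)h+3r\le k$, so Lemma~\ref{lem:ext}(i) applies to them.

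For a live word $\sigma$ on $P_t$ with $0\le t<r$, let
\[
\Sep(\sigma)=\{\chi(y,y')\mid y,y'\in Y_\sigma\text{ are separated by some $a_i$ with }i\in B\setminus P_t\}.
\]
This set is non-empty by Lemma~\ref{lem:trade}. It has at most $r-1$ elements and can only shrink when $\sigma$ is extended. It cannot shrink $r-1$ times in a row. Hence there are $t\le r-2$ and a live word $\sigma$ on $P_t$ such that
\begin{equation}\label{eq:stable}
\Sep(\tau)=\Sep(\sigma)\quad\text{for every live extension $\tau$ of $\sigma$ to $P_{t+1}$.}
\end{equation}
There are at least $2^h$ such extensions $\tau$.

For $m\in\{t,t+1\}$, let $U_m$ be the set of vertices $v$ such that $(\bar a_m,v)$ has the type of $(\bar a_m,a_i)$ for some $i\in B\setminus P_m$. For $y,y'\in Y_\sigma$, write $y\approx y'$ if $\chi(y,y')\notin\Sep(\sigma)$.

\claim{1} For $y,y'\in Y_\sigma$ we have $y\approx y'$ if and only if no vertex of $U_t$ separates them. For $y,y'\in Y_\tau$ the same holds with $U_{t+1}$.

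\claimproof{1}
The type of $(\bar a_t,y,y')$ is determined by $\chi(y,y')$. If a pair of this colour in $Y_\sigma$ is separated by $a_i$ with $i\in B\setminus P_t$, then Lemma~\ref{lem:ext}(i) yields a vertex of $U_t$ that separates $y$ and $y'$. Conversely, if $v\in U_t$ separates them, then the same lemma extends some $(\bar a_t,a_i)$ to a tuple with the type of $(\bar a_t,v,y,y')$. Thus $\chi(y,y')\in\Sep(\sigma)$. The second statement follows in the same way, using~\eqref{eq:stable}.
\tinyqed

So $\approx$ is an equivalence relation. We call its equivalence classes \emph{cells}. They have equal size, and each $Y_\tau$ is a union of cells because $a_i\in U_t$ for $i\in B_{t+1}$.

A \emph{bundle} is a set of colours $\chi(K\times K')$, where $K$ and $K'$ are cells. Two bundles that share a colour are equal, by Lemma~\ref{lem:ext}(i) applied to two pairs of that colour over $\bar a_t$. Let $s\le r$ be the number of bundles. One bundle arises from $K=K'$, and all others are contained in $\Sep(\sigma)$. By~\eqref{eq:stable},
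\begin{equation}\label{eq:bundles}
\text{all $s$ bundles occur on $Y_\tau\times Y_\tau$, and at most $s-1$ occur on $Y_\tau\times Y_{\tau'}$ if $\tau\ne\tau'$.}
\end{equation}

Let $\W$ be the space of complex matrices indexed by $V^r$ whose entry at $(\bar x,\bar y)$ depends only on the type of $(\bar a_{t+1},\bar x,\bar y)$. It contains the identity and is closed under conjugate transposition. By Lemma~\ref{lem:ext}(i) it is closed under multiplication. It is therefore a direct sum of full matrix algebras $\W_\lambda$.

Identify $V$ with the constant tuples in $V^r$. Let $e_\tau\in\W$ be the orthogonal projection onto the functions that are supported on $Y_\tau$ and constant on cells. Let $m_\tau(\lambda)$ be the rank of its component in $\W_\lambda$. The space $e_\tau\W e_{\tau'}$ has dimension $\sum_\lambda m_\tau(\lambda)m_{\tau'}(\lambda)$. It also has a basis consisting of the indicator matrices of the bundles on $Y_\tau\times Y_{\tau'}$. Thus~\eqref{eq:bundles} reads
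\[
\langle m_\tau,m_\tau\rangle=s,\qquad\langle m_\tau,m_{\tau'}\rangle\le s-1\quad(\tau\ne\tau').
\]
The vectors $m_\tau$ are therefore distinct, and each has coordinate sum at most $r$.

Put $U=U_{t+1}$, and let $z\in\W$ be the diagonal projection onto $U^r$.

\claim{2} Every $e_\tau$ lies in the two-sided ideal generated by $z$.

\claimproof{2}
For $y,y'\in Y_\tau$, let $g(y,y')$ count the vertices of $U$ that do not separate $y$ and $y'$. This number depends only on $\chi(y,y')$, so it takes at most $r$ values. By Claim~1 it equals $|U|$ exactly if $y\approx y'$. By interpolation, $e_\tau$ is a linear combination of the entrywise powers $g^0,\dots,g^{r-1}$, each extended by zero outside $Y_\tau\times Y_\tau$.

For $w\in C^j$, let $M_w$ be the indicator matrix of the pairs $(y,\bar u)\in Y_\tau\times U^r$ such that $y$ realises $w$ over $(u_1,\dots,u_j)$. Then $M_w\in\W z$, and $\sum_wM_wM_w^{\mathsf T}$ is $|U|^{r-j}$ times the $j$-th entrywise power of $g$.
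\tinyqed

All vectors $m_\tau$ are consequently supported on the set $\Lambda$ of those $\lambda$ for which $z$ has a non-zero component. The dimension of $z\W z$ is the number of types of tuples in $U^{2r}$ over $\bar a_{t+1}$. Since $rh\le r^9$,
\[
|\Lambda|\le\dim z\W z\le(rh)^{2r}r^{r(2r-1)}<r^{11r^2}.
\]
Counting the vectors $m_\tau$ gives $2^h\le(|\Lambda|+1)^r\le r^{11r^3}$, which contradicts the choice of $h$.
\end{proof}

\begin{corollary}
Consider coloured graphs on $n$ vertices with classes of size at most $q$ and at most $r$ colours on each product of two classes, where $q,r\ge2$. Ultrahomogeneity of such graphs can be decided in time $n^{O(\min\{\log q,\ r^4\log r\})}$ by counting one-vertex extensions.
\end{corollary}

\section{Kinds that are close to each other}\label{sec:spread}

We now allow any number of kinds and measure how far apart they are. Let $\Delta_k(G)$ be the maximum of $|N(\bar a,w)-N(\bar a',w)|$ over all words $w$ and all tuples $\bar a,\bar a'$ of the same type and of length at most $k$.

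\begin{theorem}\label{thm:spread}
For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ with the following property. Let $G$ be obtained by colouring the edges of $K_n$, where $n\ge n_0$, with at least two colours. If each colour forms a connected spanning subgraph with at least $\varepsilon n^2$ edges, then $\Delta_5(G)\ge\delta\sqrt n$.
\end{theorem}

Suppose that there is a sequence of such graphs with $n\to\infty$ and $\Delta_5=o(\sqrt n)$. We keep this assumption until the theorem is proved. Put $\eta=(\Delta_5+1)/n$, so that $\eta=o(n^{-1/2})$. Implied constants depend only on $\varepsilon$.

For real functions on $V\times V$, write
\[
\langle f,h\rangle=\Ex_{x,y}f(x,y)h(x,y),\qquad(f*h)(x,y)=\Ex_zf(x,z)h(z,y),
\]
where all averages are uniform. Let $\|\cdot\|$ be the corresponding norm, and let $\|\cdot\|_{\rm op}$ be the operator norm with respect to $*$.

A \emph{colour function} is a function of $\chi(x,y)$ that vanishes on the diagonal. Since all colours are dense, a colour function $f$ satisfies $\max|f|=O(\|f\|)$. Let $\F\ne0$ be the space of colour functions of mean zero, and let $f_1,\dots,f_m$ be an orthonormal basis of $\F$. Our assumption implies that for $j\le5$ and bounded functions $\varphi_i$ of the colour,
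\begin{equation}\label{eq:approx}
\Ex_y\prod_{i\le j}\varphi_i(x_i,y)\quad\text{is determined by the type of $(x_1,\dots,x_j)$ up to $O(\eta)$.}
\end{equation}
Let $\Gamma(f,h)$ be the orthogonal projection of $f*h$ onto $\F$. For unit vectors $f,h\in\F$ and vertices $x\ne y$, we obtain from~\eqref{eq:approx} that
\begin{equation}\label{eq:product}
\begin{gathered}
\Ex_zf(x,z)=O(\eta),\qquad(f*h)(x,x)=\langle f,h\rangle+O(\eta),\\
(f*h)(x,y)=\Gamma(f,h)(x,y)+O(\eta).
\end{gathered}
\end{equation}
For the last estimate, note that the first one makes the mean of $f*h$ equal to $O(\eta^2)$.

\subsection{Quasirandomness}

\begin{lemma}\label{lem:qr}
All unit vectors $f\in\F$ satisfy $\|f\|_{\rm op}=o(1)$. For $j\le5$, every type of $j$ distinct vertices is shared by $\Omega(n^j)$ tuples.
\end{lemma}

\begin{proof}
Consider the rows $w_x=(f*f)(x,\cdot)$ in the mean-square norm. For $t>0$, at most $t^{-2}$ eigenvalues of $f$ exceed $t$ in absolute value. So the $w_x$ lie within $O(t)$ of a bounded ball of dimension at most $t^{-2}$. By the pigeonhole principle, $\|w_x-w_y\|=o(1)$ for some $x\ne y$.

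By~\eqref{eq:product}, $w_x$ is within $o(1)$ of the row at $x$ of the colour function $\Gamma(f,f)$. By~\eqref{eq:approx}, the distance $\|w_x-w_y\|$ is then determined by $\chi(x,y)$ up to $o(1)$. It is thus $o(1)$ on all edges of some colour. The graph of that colour is connected and has minimum degree $\Omega(n)$, so its diameter is bounded. Hence all $w_x$ are within $o(1)$ of their average, which is $O(\eta)$. We conclude that $\|f\|_{\rm op}^2\le\|f*f\|=o(1)$.

Off the diagonal, the indicator of an edge colour is the sum of its density and an element of $\F$. Expand the indicator of a type accordingly. Each term that involves an element of $\F$ has average $o(1)$, by the bound on the operator norm. What remains is a product of densities.
\end{proof}

We use the lemma in two ways. Let $Q(x_1,\dots,x_j)$ be an average as in~\eqref{eq:approx}. First,
\begin{equation}\label{eq:pointwise}
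Q=O\big((\Ex Q^2)^{1/2}+\eta\big)\quad\text{on all tuples of distinct vertices.}
\end{equation}
Second,
\begin{equation}\label{eq:single}
Q=o(1)\quad\text{whenever some $x_i$ with $\varphi_i\in\F$ occurs only once in the tuple.}
\end{equation}
To see~\eqref{eq:single}, merge the factors that belong to equal vertices. The mean square over $x_i$ is then $O(\|\varphi_i\|_{\rm op}^2)$, and~\eqref{eq:pointwise} applies.

\subsection{A colour function with nearly orthogonal rows}

The next lemma is an approximate absolute bound. Its exponent does not depend on the number of colours.

\begin{lemma}\label{lem:flat}
There is a unit vector $f\in\F$ with $(f*f)(x,y)=O(n^{-1/4})$ for all $x\ne y$.
\end{lemma}

\begin{proof}
Let $\theta$ be the minimum of $\|\Gamma(f,f)\|$ over the unit sphere of $\F$. If the lemma fails, then by~\eqref{eq:product} we may pass to a subsequence with $\theta n^{1/4}\to\infty$.

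\claim{1} There is an $e\in\F$ whose norm $D$ satisfies $D\to\infty$ and $D=o(n^{1/4})$, such that
\[
(e*f)(x,y)=f(x,y)+o(D/\sqrt n)
\]
for all unit vectors $f\in\F$ and all $x\ne y$.

\claimproof{1}
The form $\langle f*h,u\rangle$ is symmetric in $f,h,u\in\F$. Hence $L_f=\Gamma(f,\cdot)$ is a self-adjoint operator on $\F$, and $L_fh=L_hf$. For unit vectors,~\eqref{eq:product} gives $\|f*h-L_fh\|^2=O(1/n)$. As this difference is orthogonal to $\F$,
\[
\langle f*h,u*v\rangle=\langle L_fh,L_vu\rangle+O(1/n).
\]
The left side equals $\langle u*f,v*h\rangle$, because both expressions average over the same 4-cycles. It follows that $L_fL_v-L_vL_f=O(1/n)$.

Write $L_i=L_{f_i}$ and $S=\sum_iL_i^2$. For a unit vector $f$ we have
\[
\langle Sf,f\rangle=\sum_i\|L_ff_i\|^2\ge\|L_ff\|^2\ge\theta^2.
\]
Put $e=S^{-1}\sum_iL_if_i$. The operators $S^{-1/2}L_i$ have norm at most $1$, so $D=O(1/\theta)=o(n^{1/4})$. Up to errors $O((D+1)/n)$,
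\[
SL_fe=L_fSe=\sum_iL_fL_if_i=\sum_iL_iL_ff_i=Sf.
\]
Applying $S^{-1}$ gives $\|L_fe-f\|=O((D+1)/(n\theta^2))=o((D+1)/\sqrt n)$. In particular $\|L_fe\|\to1$. Lemma~\ref{lem:qr} gives $\|L_fe\|=o(D)$, so $D\to\infty$. The claim now follows from~\eqref{eq:product}.
\tinyqed

Let $I$ and $J$ be the identity matrix and the all-one matrix, and let $\circ$ denote the entrywise product. Write $|M|$ for the largest ordinary Euclidean length of a row of $M$. Then $|M*M'|\le|M|\,\|M'\|_{\rm op}$.

Put $E=e+D^2I$, so that $E*E=e*e+2D^2e/n+D^4I/n$. By Claim~1 and~\eqref{eq:product}, all entries of $E*E-E$ are $o(D^2/\sqrt n)$. Let $P$ be the spectral projection of $E$, with respect to $*$, for the eigenvalues at least $1/2$. Its rank is at most $4\|E\|^2=O(D^2)$. For all real $\lambda$ we have $|1_{\lambda\ge1/2}-\lambda|\le2|\lambda^2-\lambda|$. So $P-E$ is the product of $E*E-E$ and an operator of norm at most $2$, and $|P-E|=o(D^2)$.

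All entries of $E$ and $P$ are $O(D^2)$. Therefore
\[
|P\circ P-e\circ e-D^4I|=o(D^4).
\]
Write the colour function $e\circ e$ as $\mu(J-I)+u$ with $u\in\F$. Both $\mu$ and $\|u\|$ are $O(D^2)$. Claim~1 and~\eqref{eq:product} give $|E*u-u|=O(D^3)$, and hence $|P*u-u|=o(D^4)$. Altogether the matrix
\[
M=P\circ P-P*u-\mu J
\]
has rank $O(D^4)=o(n)$ and satisfies $|M-D^4I|=o(D^4)$. So the squares of the entries of $M-D^4I$ sum to $o(nD^8)$. But $M-D^4I$ acts as the scalar $-D^4$ on the kernel of $M$, which has dimension $(1-o(1))n$. This is a contradiction.
\end{proof}

\subsection{Five vertices}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Take $f$ from Lemma~\ref{lem:flat}, and put $g=f*f$ and $T(x_1,\dots,x_5)=\Ex_y\prod_if(x_i,y)$. In the following average the diagonal dominates:
\begin{equation}\label{eq:variance}
\Ex T^2=\Ex_{y,y'}\,g(y,y')^5=\frac{1+o(1)}n.
\end{equation}
We derive a contradiction by showing that $\Ex T^2=o(1/n)$.

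Consider the boundedly many products $\Phi=\prod_{i<j}\varphi_{ij}(x_i,x_j)$ with $\varphi_{ij}\in\{1,f_1,\dots,f_m\}$. By~\eqref{eq:approx}, \eqref{eq:pointwise}, and~\eqref{eq:variance}, on tuples of distinct vertices we have
\[
T=\sum_\Phi c_\Phi\Phi+O(\eta)\qquad\text{with }c_\Phi=O(n^{-1/2}).
\]
Tuples with exactly four distinct entries have probability $O(1/n)$, and on them $T=o(1)$ by~\eqref{eq:single}. Tuples with fewer distinct entries have probability $O(n^{-2})$. Since also $\eta\,\Ex|T|=o(1/n)$, we obtain
\[
\Ex T^2=\sum_\Phi c_\Phi\,\Ex[T\Phi]+o(1/n).
\]
It remains to prove that $\Ex[T\Phi]=o(n^{-1/2})$ for every $\Phi$.

Write $z=x_5$, and for $i\le4$ put
\[
Q_i(z,z',y,y')=\Ex_x\,\varphi_{i5}(z,x)\varphi_{i5}(z',x)f(y,x)f(y',x).
\]
The Cauchy--Schwarz inequality in $x_1,\dots,x_4$ yields
\begin{equation}\label{eq:cs}
\Ex[T\Phi]^2=O\Big(\Ex_{z,z',y,y'}\,f(z,y)f(z',y')\prod_{i\le4}Q_i\Big).
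\end{equation}
If $\varphi_{i5}=1$, then $Q_i=g(y,y')$. If this holds for all $i$, then averaging over $z$ and $z'$ shows that the right side of~\eqref{eq:cs} is $O(\eta^2)=o(1/n)$.

Otherwise, for each $i$ with $\varphi=\varphi_{i5}\in\F$, Lemmas~\ref{lem:qr} and~\ref{lem:flat} give
\[
\Ex Q_i^2=\Ex_{x,x'}\,(\varphi*\varphi)(x,x')^2\,g(x,x')^2=O(1/n)+O(n^{-1/2})\,\|\varphi*\varphi\|^2=o(n^{-1/2}).
\]
On quadruples of distinct vertices, such a factor $Q_i$ is $o(n^{-1/4})$ by~\eqref{eq:pointwise}, and all other factors are $O(n^{-1/4})$. These quadruples contribute $o(1/n)$ to~\eqref{eq:cs}. Quadruples with three distinct entries contribute $o(1/n)$ by~\eqref{eq:single}, and the remaining ones contribute $O(n^{-2})$. Hence $\Ex[T\Phi]^2=o(1/n)$, as required.
\end{proof}

For simple graphs the connectivity hypothesis can be removed, and the conclusion is exact.

\begin{corollary}
For every $\varepsilon>0$ there is a $\delta>0$ such that the following holds for large $n$. If a simple graph $G$ on $n$ vertices has edge density in $[\varepsilon,1-\varepsilon]$ and $\Delta_5(G)<\delta\sqrt n$, then $G$ or its complement is a disjoint union of complete graphs.
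\end{corollary}

\begin{proof}
By Theorem~\ref{thm:spread} we may assume that $G$ is disconnected. Then non-adjacent vertices have $O(\sqrt n)$ common neighbours. All degrees are $d+O(\sqrt n)$ for some $d=\Omega(n)$. Counting the walks of length two from a vertex shows that some adjacent pair, and hence every adjacent pair, has $d-O(\sqrt n)$ common neighbours. The two ends of a path of length two then also have $d-O(\sqrt n)$ common neighbours, so they are adjacent.
\end{proof}

The order $\sqrt n$ is optimal for every number $\rho\ge2$ of edge colours. For a prime $n\equiv1\pmod{2\rho}$, colour the edge $xy$ on $\mathbb F_n$ by the coset of $x-y$ modulo the $\rho$-th powers. Weil's bound for character sums~\cite[Theorem~5.41]{LN} gives $\Delta_k=O_{k,\rho}(\sqrt n)$ for every $k$.

\section{Conclusion and further research}\label{sec:end}

We have seen that a bounded number of kinds forces ultrahomogeneity up to a bounded number of individualised vertices. We have also seen that polynomially much regularity suffices for any number of colours, and that five vertices detect square-root irregularity in dense primitive colourings.

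Several questions remain. The bound in Theorem~\ref{thm:kinds} comes from Ramsey's theorem, and the proof needs ordered subgraphs, undirected edges, and a bound on the number of vertex colours. Can these restrictions be lifted, and can the constant $c$ be replaced by subexponential growth?

Theorems~\ref{thm:log} and~\ref{thm:poly} place the threshold for $r$ colours between $\log_2r$ and $O(r^4\log r)$. We expect the lower bound to give the right order, but we have not been able to prove this.

Finally, five cannot be replaced by three in Theorem~\ref{thm:spread}, because the affine polar graphs over $\mathbb F_2$ are 3-TR (see~\cite{HSS}). Replacing five by four would exclude large dense primitive 4-TR graphs. Our methods leave this, and with it the classification of 4-TR graphs, open.

\end{document}
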